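\documentclass[a4paper, 11pt]{amsproc}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}
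\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{Hyperbolic Eisenstein Series of Weight 2: Continuation, Orientation, and Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hecke obtained the weight $2$ Eisenstein series $E_2^*(z)$ as a limit of real analytic series. In his study of the hyperbolic Rademacher symbol, Matsusaka found a counterpart for closed geodesics on the modular surface: the hyperbolic Eisenstein series $E_\gamma(z,s)$ has a limit as $s \to 0^+$, whose Fourier coefficients are cycle integrals of modular functions.

In this article, we continue $E_\gamma(z,s)$ to the whole $s$-plane and prove the limit formula for every cofinite Fuchsian group with a cusp. For $\SL_2(\Z)$, we refine it to a formula for a single oriented geodesic, and we determine the exact exponent of growth of the Fourier coefficients in terms of Hecke eigenvalues. The coefficients are $O(m^{39/64+\epsilon})$, and the bound $O(m^{1/2+\epsilon})$ for all $\gamma$ is equivalent to the Ramanujan--Petersson conjecture for Maass forms of level one.
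\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \emph{Eisenstein series of weight $2$},
\[
	E_2(z) := 1 - 24 \sum_{m=1}^\infty \sigma_1(m) q^m, \qquad q = e^{2\pi i z},
\]
where $z = x+iy$ lies in the upper half-plane $\bbH$, just fails to be a modular form. Hecke explained this by means of the series
\[
	\frac{1}{2} \sum_{(c,d)=1} \frac{y^s}{(cz+d)^2 |cz+d|^{2s}},
\]
which tends to the modular completion $E_2^*(z) := E_2(z) - 3/(\pi y)$ as $s \to 0^+$. The integral of $E_2^*(z) dz$ over the closed geodesic of a hyperbolic element $\gamma$ is the Rademacher symbol $\Psi(\gamma)$, which Ghys~\cite{Ghy07} identified with the linking number of the modular knot $C_\gamma$ and the trefoil. The limit is only a small part of what is known about Hecke's series. It is meromorphic on the whole $s$-plane, it has an analogue on every cofinite Fuchsian group with a cusp, and the size of the Fourier coefficients of its limit is plain to see. Our purpose is to obtain all three kinds of information for its hyperbolic analogue.

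We first fix the setting. Let $\Gamma \subset \SL_2(\R)$ be a discrete subgroup containing $-I$, such that $\Gamma \backslash \bbH$ has finite area $V$ and has a cusp. After a conjugation, the stabilizer of $i\infty$ is $\Gamma_\infty = \{\pm \smat{1 & n \\ 0 & 1} \mid n \in \Z\}$. Let $\gamma = \smat{a & b \\ c & d} \in \Gamma$ be a primitive hyperbolic element with $\tr(\gamma) > 2$, and let $S_\gamma$ be its axis. We put
\[
	Q_\gamma(X,Y) := cX^2 + (d-a)XY - bY^2, \qquad D_\gamma := \tr(\gamma)^2 - 4.
\]
For a form $Q = [A,B,C] = AX^2+BXY+CY^2$, we put $\sgn(Q) := \sgn(A)$ and $Q(z) := Q(z,1)$. We write $Q \sim Q_\gamma$ if $Q = Q_\gamma \circ g$ for some $g \in \Gamma$. The \emph{hyperbolic Eisenstein series} is
\[
	E_\gamma(z,s) := \sum_{Q \sim Q_\gamma} \frac{\sgn(Q) y^s}{Q(z) |Q(z)|^s}, \qquad \Re(s) > 0.
\]
Series with this sign go back to Parson~\cite{Par93}. For a $\Gamma$-invariant function $f$, we define the cycle integral and the length of the closed geodesic by
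\[
	\calI_\gamma(f) := \int_{\langle \gamma \rangle \backslash S_\gamma} f(\tau) \frac{|d\tau|}{\Im(\tau)}, \qquad \ell_\gamma := \calI_\gamma(1).
\]

Suppose for the moment that $\Gamma = \SL_2(\Z)$, and let $j_m = q^{-m} + O(q)$ be the usual basis of weakly holomorphic modular functions. Duke--Imamo\={g}lu--T\'{o}th~\cite{DIT11, DIT17} showed that $F_\gamma(z) := \sum_{m \geq 0} \calI_\gamma(j_m) q^m$ is a modular integral with a rational period function, and used it to define the hyperbolic Rademacher symbol $\Psi_\gamma(\sigma)$. Matsusaka~\cite[Theorem 1.1]{Mat24} then proved the limit formula
\begin{align}\label{Mat-limit}
	\lim_{s \to 0^+} E_\gamma(z,s) = -\frac{2}{\sqrt{D_\gamma}} \bigg( F_\gamma(z) - \ell_\gamma E_2^*(z) \bigg).
\end{align}
Mono~\cite{Mon22} treated sums over all classes of a given discriminant. The proof of \eqref{Mat-limit} rests on Hooley's estimate for roots of quadratic congruences. It is therefore tied to the modular group, and it does not go past $s=0$.

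Our first theorem removes both restrictions. Let $G_m(\tau,s)$ be the Niebur Poincar\'{e} series of $\Gamma$, recalled in Section~\ref{s2-2}, and put
\[
	c_\gamma(m) := \calI_\gamma \big( G_{-m}(\cdot, 1) \big), \qquad m \geq 1.
\]

\begin{thm}[Theorem~\ref{continuation}]\label{main1}
	For every $\Gamma$ and $\gamma$ as above, $E_\gamma(z,s)$ extends meromorphically to all $s \in \mathbb{C}$. It is holomorphic at $s=0$, and for all $z \in \bbH$,
	\begin{align}\label{limit}
		E_\gamma(z,0) = -\frac{2}{\sqrt{D_\gamma}} \left( \sum_{m=1}^\infty c_\gamma(m) q^m + \frac{\ell_\gamma}{Vy} \right).
	\end{align}
	For $\Gamma = \SL_2(\Z)$, it is holomorphic in $\Re(s) > -1/2$ and has infinitely many poles on the line $\Re(s) = -1/2$.
\end{thm}

For the modular group, we have $V = \pi/3$ and $G_{-m}(\tau,1) = j_m(\tau) + 24\sigma_1(m)$ by~\cite[Section 4]{DIT11}. Hence
\[
	c_\gamma(m) = \calI_\gamma(j_m) + 24 \sigma_1(m) \ell_\gamma,
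\]
and \eqref{limit} becomes \eqref{Mat-limit}.

Neither side of \eqref{Mat-limit} distinguishes $\gamma$ from $\gamma^{-1}$. Recently, Matsusaka~\cite{Mat26} constructed a modular integral for $\SL_2(\Z)$ that does. We denote it by
\[
	F_\gamma^+(z) := \sum_{m=0}^\infty \left( \calI_\gamma(j_m) - \frac{\pi i}{3} \int_{\tau_0}^{\gamma \tau_0} j_m(\tau) E_2^*(\tau) d\tau \right) q^m,
\]
where the path lies on $S_\gamma$. We show that it also comes from an Eisenstein series. For $Q = [A,B,C]$ of discriminant $D > 0$, put $w_Q^+ := (-B+\sqrt{D})/2A$, and define the \emph{oriented} series
\[
	E_\gamma^+(z,s) := \sum_{Q \sim Q_\gamma} \sgn(Q) \left( \frac{1}{z - w_Q^+} - \frac{1}{z - \bar{z}} \right) \frac{y^s}{|Q(z)|^s}, \qquad \Re(s) > 1.
\]
The point $s=0$ now lies at distance $1$ from the domain of absolute convergence, so the continuation is needed even to state the result.

\begin{thm}[Theorems~\ref{continuation} and~\ref{oriented}]\label{main2}
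	The series $E_\gamma^+(z,s)$ extends meromorphically to all $s \in \mathbb{C}$. For $\Gamma = \SL_2(\Z)$, it is holomorphic at $s=0$, and
	\[
		E_\gamma^+(z,0) = -\bigg( F_\gamma^+(z) - \ell_\gamma E_2^*(z) \bigg).
	\]
\end{thm}

Since $E_\gamma^+ + E_{\gamma^{-1}}^+ = \sqrt{D_\gamma} E_\gamma$ and $F_\gamma^+ + F_{\gamma^{-1}}^+ = 2F_\gamma$, formula \eqref{Mat-limit} is the symmetrization of this one. Together with~\cite[Theorem 1.2]{Mat26}, it expresses the linking number of two distinct modular knots as
\[
	\mathrm{Lk}(C_\gamma, C_\sigma) = \frac{\Psi(\gamma)\Psi(\sigma)}{6} - \frac{1}{2\pi} \lim_{n \to \infty} \Im \int_{\sigma^n z_0}^{\sigma^{n+1} z_0} E_\gamma^+(z,0) dz.
\]
Our method also extends the integral formula and the counting formula for $\Psi_\gamma(\sigma)$ in~\cite[Theorems 1.2 and 1.3]{Mat24} to every $\Gamma$ (Corollary~\ref{Rademacher}).

Next, we ask how large the coefficients of the limit are. For $\SL_2(\Z)$, the proof of \eqref{Mat-limit} gives $c_\gamma(m) \ll m^{1+\epsilon}$ (see~\cite[Section 2.3]{Mat24}). This is not enough to make $-24\sigma_1(m)\ell_\gamma$ the main term of $\calI_\gamma(j_m)$. For sums over all classes of a given discriminant, twisted by a genus character, Andersen--Duke~\cite{AD20} obtained the exponent $8/9$. We show that, although the limit is not modular, its coefficients behave like those of a cusp form of weight $2$.

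\begin{thm}[Theorem~\ref{mean-square}]\label{main3}
	For every $\Gamma$ and $\gamma$, there are $\Lambda_\gamma > 0$ and $\delta > 0$ such that
	\[
		\sum_{m \leq X} |c_\gamma(m)|^2 = \Lambda_\gamma X^2 + O(X^{2-\delta}).
	\]
	In particular, $c_\gamma(m) = O(m^{1-\delta/2})$.
\end{thm}

For a Hecke--Maass cusp form $u$ on $\SL_2(\Z)$ with normalized Hecke eigenvalues $\lambda_u(n)$, we put
\[
	\theta(u) := \inf \{ \alpha \geq 0 \mid \lambda_u(n) = O(n^\alpha) \}, \qquad \theta_\gamma := \sup \{ \theta(u) \mid \calI_\gamma(u) \neq 0 \}.
\]
The Ramanujan--Petersson conjecture asserts that $\theta(u) = 0$, and Kim--Sarnak~\cite{KS03} proved that $\theta(u) \leq 7/64$. Let $d(m)$ be the number of divisors of $m$.

\begin{thm}[Theorems~\ref{upper} and~\ref{lower}]\label{main4}
	For $\Gamma = \SL_2(\Z)$ and every $\gamma$, we have
	\[
		c_\gamma(m) \ll_\gamma d(m) m^{1/2 + \theta_\gamma} \log 2m, \qquad \limsup_{m \to \infty} \frac{\log |c_\gamma(m)|}{\log m} = \frac{1}{2} + \theta_\gamma.
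	\]
	In particular, $\calI_\gamma(j_m) = -24 \sigma_1(m) \ell_\gamma + O_{\gamma, \epsilon}(m^{39/64+\epsilon})$.
\end{thm}

Every Hecke--Maass cusp form has a non-zero integral over some primitive closed geodesic. Indeed, Constantinescu--Nordentoft~\cite{CN24} showed this for almost all of them. We therefore get the following consequence.

\begin{cor}
	The bound $c_\gamma(m) \ll_{\gamma,\epsilon} m^{1/2+\epsilon}$ holds for all primitive hyperbolic $\gamma \in \SL_2(\Z)$ and all $\epsilon > 0$ if and only if the Ramanujan--Petersson conjecture holds for all Hecke--Maass cusp forms on $\SL_2(\Z)$.
\end{cor}

Thus we reach the exponent $1/2$ unconditionally only in mean square. The exponent $39/64$ holds for every modular integral of weight $2$ with a rational period function, including $F_\gamma^+$ (Theorem~\ref{all-integrals}). Our implied constants depend on $\Gamma$ and $\gamma$ throughout, whereas the estimate in~\cite{AD20} is uniform in the discriminant.

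We close with the sources of our tools. Continuing a hyperbolic Eisenstein series by a recursion in $s$ and spectral theory is due, in the modular case without the sign, to Kudla--Millson~\cite{KM79} and Jorgenson--Kramer--von Pippich~\cite{JKvP10}; see also~\cite[Appendix C]{Mat24}. Restoring modularity by a locally finite sum over the geodesics above $z$ appears in Mono~\cite{Mon21} and in~\cite{Mat26}. Our use of closed horocycles and Hecke operators follows the approach to Fourier coefficients in Venkatesh~\cite{Ven10}, and Marklof--Welsh~\cite{MW23} used closed horocycles to study the lifts of a closed geodesic. The additional point here is that $yE_\gamma(z,0)$ is the restriction of a bounded, discontinuous function on $\Gamma \backslash \SL_2(\R)$, whose jumps cost only a logarithm.

In Section~\ref{s2}, we prove the continuation and the limit formulas. In Section~\ref{s3}, we construct the function on $\Gamma \backslash \SL_2(\R)$ and prove Theorem~\ref{main3}. Section~\ref{s4} contains the proof of Theorem~\ref{main4}. Appendix~\ref{sA} supplies a non-vanishing result for cycle integrals of Maass forms.


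\section{Hyperbolic Eisenstein series}\label{s2}

\subsection{Quadratic forms and geodesics}

Let $\calX$ be the set of real binary quadratic forms of discriminant $1$. We put $Q_0 := D_\gamma^{-1/2} Q_\gamma$ and $\calO := \{Q_0 \circ g \mid g \in \Gamma\} \subset \calX$. For $Q = [A,B,C] \in \calX$, let $S_Q$ be the geodesic joining its roots. The signed distance $r_Q(z)$ from $z$ to $S_Q$ is given by
\[
	\sinh r_Q(z) = \frac{A|z|^2 + Bx + C}{y}.
\]
It satisfies $r_{Q \circ g}(z) = r_Q(gz)$, and direct calculation gives
\begin{align}\label{identities}
	|Q(z)| = y \cosh r_Q, \qquad \partial_z r_Q = \frac{i \cosh r_Q}{2Q(z)}, \qquad \frac{1}{z-w_Q^+} - \frac{1}{z-\bar{z}} = \frac{1 + i \sinh r_Q}{2Q(z)}.
\end{align}
Let $t$ be the arc length along $S_Q$. In the coordinates $(r,t)$, the area element is $\cosh r \, dr dt$, and the Laplacian $\Delta_0 := -y^2(\partial_x^2 + \partial_y^2)$ equals $-(\partial_r^2 + \tanh r \, \partial_r + \cosh^{-2} r \, \partial_t^2)$. In particular,
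\begin{align}\label{Delta-cosh}
	\Delta_0 \cosh^{-a} r = a(1-a) \cosh^{-a} r + a^2 \cosh^{-a-2} r.
\end{align}
We also put $\rho_Q(z) := \sgn(Q) r_Q(z)$, which is negative exactly when $z$ lies below $S_Q$.

\begin{lem}\label{geometry}
	The following hold.
	\begin{enumerate}
		\item There is $y_0 \geq 1$ such that $S_Q$ lies in $y \leq y_0$ for all $Q = [A,B,C] \in \calO$. Equivalently, $|A| \geq 1/(2y_0)$.
		\item We have $\#\{Q \in \calO \mid |r_Q(z)| \leq R\} \ll e^R$, uniformly in $z \in \bbH$.
		\item For a compact set $\Omega \subset \bbH$ and $R > 0$, only finitely many $Q \in \calO$ satisfy $\rho_Q \leq R$ somewhere on $\Omega$.
		\item For $\sigma \in \Gamma$, the set $\calO(\sigma) := \{Q \in \calO \mid \sgn(Q \circ \sigma^{-1}) \neq \sgn(Q)\}$ is finite. It consists of those $Q$ for which $S_Q$ separates $i\infty$ from $\sigma^{-1} i\infty$.
	\end{enumerate}
\end{lem}

\begin{proof}
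	By Shimizu's lemma, the lower left entry of an element of $\Gamma \setminus \Gamma_\infty$ has absolute value at least $1$. Hence $\Im(g\tau) \leq \max(\Im \tau, 1/\Im \tau)$ for $g \in \Gamma$. Applying this to a compact fundamental segment of $S_\gamma$ gives (1).

	Fix $\tau_0 \in S_\gamma$. If $|r_Q(z)| \leq R$, we can write $Q = Q_0 \circ g^{-1}$ with $g\tau_0$ within distance $R + \ell_\gamma$ of $z$. Comparing areas shows that there are $O(e^R)$ such $g$, which is (2). If $\rho_Q(z) < 0$, then $S_Q$ meets the segment from $z$ to $x + iy_0$, so that $|r_Q(z)| \leq \log(y_0/y)$. Thus (2) implies (3).

	For $\sigma = \smat{a & b \\ c & d}$, the first coefficient of $Q \circ \sigma^{-1}$ is $Q(d,-c)$. This gives the description in (4). By (1), each such $S_Q$ crosses the geodesic from $\sigma^{-1} i\infty$ to $i\infty$ in the compact part where $\Im z \leq y_0$ and $\Im \sigma z \leq y_0$. The finiteness follows from (2).
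\end{proof}

We now define
\[
	\calE_0(z,s) := \sum_{Q \in \calO} \frac{\sgn(Q)}{Q(z) \cosh^s \rho_Q}, \qquad \calE_1(z,s) := \sum_{Q \in \calO} \frac{\sinh \rho_Q}{Q(z) \cosh^s \rho_Q}.
\]
By Lemma~\ref{geometry}\,(2), the series $\calE_\nu$ converges absolutely and locally uniformly for $\Re(s) > \nu$. By \eqref{identities},
\begin{align}\label{normalization}
	D_\gamma^{(s+1)/2} E_\gamma = \calE_0, \qquad 2 D_\gamma^{s/2} E_\gamma^+ = \calE_0 + i \calE_1.
\end{align}

\subsection{Eigenfunctions and the resolvent}\label{s2-2}

We recall some facts from spectral theory; see~\cite{Nie73, Fay77} and~\cite[Chapters 5--7]{Iwa02}. For $\Re(s) > 1$, put $G_0(\tau,s) := \sum_{g \in \Gamma_\infty \backslash \Gamma} \Im(g\tau)^s$, and for $m \neq 0$,
\[
	G_m(\tau,s) := 2\pi |m|^{1/2} \sum_{g \in \Gamma_\infty \backslash \Gamma} \Im(g\tau)^{1/2} I_{s-1/2}(2\pi |m| \Im(g\tau)) e^{2\pi i m \Re(g\tau)}.
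\]
These are eigenfunctions of $\Delta_0$ with eigenvalue $s(1-s)$, and they continue meromorphically in $s$. At $s=1$, the series $G_0$ has a simple pole with residue $1/V$, and the others are holomorphic. We write $(f,F) := \int_{\Gamma \backslash \bbH} fF \, y^{-2} dxdy$. The resolvent $\mathcal{R}(s) := (\Delta_0 - s(1-s))^{-1}$, defined on $L^2(\Gamma \backslash \bbH)$ for $\Re(s) > 1$, has the following properties.
\begin{itemize}
	\item[(R1)] It continues meromorphically to $s \in \mathbb{C}$ as an operator $C_c^\infty(\Gamma \backslash \bbH) \to C^\infty(\Gamma \backslash \bbH)$.
	\item[(R2)] Its poles $s_0 \neq 1/2$ in $\Re(s) \geq 1/2$ are simple, and occur when $s_0(1-s_0)$ is an $L^2$-eigenvalue. The residue sends $f$ to $(2s_0-1)^{-1} \sum_u (f, \bar{u}) u$, where $u$ runs over an orthonormal basis of the eigenspace.
	\item[(R3)] If $f$ vanishes above some height, then above that height
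	\[
		\mathcal{R}(s) f(z) = \frac{(f, G_0(\cdot,s))}{2s-1} y^{1-s} + \sum_{m \neq 0} \frac{(f, G_{-m}(\cdot,s))}{2\pi |m|^{1/2}} y^{1/2} K_{s-1/2}(2\pi |m| y) e^{2\pi i mx}.
	\]
\end{itemize}

The series $\calE_\nu$ are neither modular nor eigenfunctions, so we first compare them with eigenfunctions. By \eqref{Delta-cosh}, the function
\[
	k_s(r) := \cosh^{-s} r \cdot {}_2F_1 \left( \frac{s}{2}, \frac{s}{2}; s + \frac{1}{2}; \frac{1}{\cosh^2 r} \right), \qquad r > 0,
\]
solves the equation
\begin{align}\label{ODE}
	k'' + \tanh r \cdot k' = s(s-1) k.
\end{align}
We extend it to all $r \in \R$ \emph{as a solution of} \eqref{ODE}. Then $k_s(r)/\Gamma(s+1/2)$ is jointly analytic in $s \in \mathbb{C}$ and $r \in \R$. Since $k_0 = 1$, the same is true with $k_s$ replaced by $p_s(r) := -s^{-1} k_s'(r) \cosh r$. For $r > 0$, termwise differentiation and Euler's transformation of ${}_2F_1$ give the two expansions
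\begin{align}\label{p-expansion}
	p_s(r) = \sinh r \sum_{n=0}^\infty \frac{\beta_n(s)}{\cosh^{s+2n} r} = \sum_{n=0}^\infty \frac{\alpha_n(s)}{\cosh^{s-1+2n} r},
\end{align}
where
\[
	\beta_n(s) := \frac{(\frac{s}{2})_n (\frac{s}{2}+1)_n}{(s+\frac{1}{2})_n \, n!}, \qquad \alpha_n(s) := \frac{(\frac{s-1}{2})_n (\frac{s+1}{2})_n}{(s+\frac{1}{2})_n \, n!}.
\]
By analyticity in $r$ and Gauss' summation formula, we obtain
\begin{align}\label{special}
	p_0(r) = \sinh r, \qquad p_1(r) = 1 \quad (r \in \R), \qquad \kappa(s) := -2k_s'(0) = \frac{4\sqrt{\pi}\, \Gamma(s+\frac{1}{2})}{\Gamma(\frac{s}{2})^2}.
\end{align}
Note that $\kappa(1) = 2$, and that $\kappa(s) \neq 0$ for $\Re(s) > 0$. For $\nu \in \{0,1\}$ and $\Re(s) > 1$, we put
\[
	U_\nu(z,s) := \sum_{Q \in \calO} \sgn(Q)^\nu k_s(\rho_Q(z)).
\]
By Lemma~\ref{geometry}, the series converges locally uniformly, and $\Delta_0 U_\nu = s(1-s) U_\nu$ on all of $\bbH$. Reindexing the sum shows that, for $\sigma \in \Gamma$,
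\begin{align}\label{U-gap}
	U_\nu(\sigma z, s) - U_\nu(z,s) = \sum_{Q \in \calO(\sigma)} \sgn(Q)^\nu \Big( (-1)^\nu k_s(-\rho_Q(z)) - k_s(\rho_Q(z)) \Big).
\end{align}

\begin{prop}\label{U-continuation}
	We can write $U_\nu(z,s) = \mathcal{R}(s) f_{\nu,s}(z) + W_\nu(z,s)$ with the following properties.
	\begin{enumerate}
		\item The functions $f_{\nu,s} \in C_c^\infty(\Gamma \backslash \bbH)$ have support in a fixed compact set, and $W_\nu(\cdot,s) \in C^\infty(\bbH)$ vanishes for $y > e^2 y_0$.
		\item Both are meromorphic in $s \in \mathbb{C}$ and holomorphic for $\Re(s) > -1/2$.
		\item If $F$ is $\Gamma$-invariant and $\Delta_0 F = s(1-s) F$, then $(f_{0,s}, F) = \kappa(s) \calI_\gamma(F)$.
	\end{enumerate}
	In particular, $U_\nu$ continues to a meromorphic function of $s \in \mathbb{C}$ with values in $C^\infty(\bbH)$.
\end{prop}

\begin{proof}
	Take a smooth function $\omega$ with $\omega(r) = 0$ for $r \leq 1$ and $\omega(r) = 1$ for $r \geq 2$. For $\Re(s) > 1$, the function
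	\[
		\widehat{U}_\nu(z,s) := \sum_{Q \in \calO} \sgn(r_Q(z))^\nu \, (\omega k_s)(|r_Q(z)|)
	\]
	is smooth, $\Gamma$-invariant, and bounded. Put $f_{\nu,s} := (\Delta_0 - s(1-s)) \widehat{U}_\nu$ and $W_\nu := U_\nu - \widehat{U}_\nu$. Only the forms with $|r_Q(z)| \leq 2$ contribute to $f_{\nu,s}$, and only those with $\rho_Q(z) \leq 2$ contribute to $W_\nu$. Both sums are locally finite, which gives (1) and (2). Since $\widehat{U}_\nu$ is square-integrable, it equals $\mathcal{R}(s) f_{\nu,s}$.

	For (3), we use the coordinates $(r,t)$ of $Q_0$ and put $F_e(r) := \int_0^{\ell_\gamma} (F(r,t) + F(-r,t)) dt$. This is an even solution of \eqref{ODE} with $F_e(0) = 2\calI_\gamma(F)$. Unfolding gives
	\[
		(f_{0,s}, F) = -\int_0^\infty \frac{d}{dr} \Big[ \cosh r \big( (\omega k_s)' F_e - \omega k_s F_e' \big) \Big] dr = -\cosh r \big( k_s' F_e - k_s F_e' \big) \Big|_{r=2}.
	\]
	The last expression is independent of $r$ by \eqref{ODE}, and at $r=0$ it equals $\kappa(s) \calI_\gamma(F)$.
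\end{proof}

\subsection{Continuation and the limit formula}

We regard our series as functions of $s$ with values in the continuous functions on $\bbH$, and understand poles in this sense.

\begin{thm}[Theorem~\ref{main1}]\label{continuation}
	The series $E_\gamma(z,s)$ and $E_\gamma^+(z,s)$ extend meromorphically to $s \in \mathbb{C}$. A point $s \neq -1/2$ with $\Re(s) \geq -1/2$ is a pole of $E_\gamma(z,s)$ if and only if $-s(s+1)$ is a non-zero eigenvalue of $\Delta_0$ having an $L^2$-eigenfunction $u$ with $\calI_\gamma(u) \neq 0$. These poles are simple. The value at $s=0$ is given by \eqref{limit}.
\end{thm}

For $\SL_2(\Z)$, all non-zero eigenvalues exceed $1/4$. The last assertion of Theorem~\ref{main1} therefore follows from this theorem and Proposition~\ref{non-vanishing}.

\begin{proof}
	By \eqref{identities}, for $\Re(s) > 1$ we have
	\[
		\frac{2i}{s} \partial_z U_\nu(z,s) = \sum_{Q \in \calO} \sgn(Q)^{\nu+1} \frac{p_s(\rho_Q)}{Q(z)}.
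	\]
	We subtract from each summand the first $N$ terms of the appropriate expansion in \eqref{p-expansion}. This gives
	\begin{align}\label{recursion}
	\begin{split}
		\frac{2i}{s+1} \partial_z U_0(z,s+1) &= \sum_{n=0}^{N-1} \alpha_n(s+1) \calE_0(z,s+2n) + R_{0,N}(z,s),\\
		\frac{2i}{s} \partial_z U_1(z,s) &= \sum_{n=0}^{N-1} \beta_n(s) \calE_1(z,s+2n) + R_{1,N}(z,s).
	\end{split}
	\end{align}
	The terms of $R_{\nu,N}$ with $\rho_Q \geq 1$ are $O(e^{-(\Re(s) + 2N + 1 - \nu)\rho_Q})$, locally uniformly away from the poles of $p_{s+1-\nu}$. The other terms form a locally finite sum. Hence $R_{\nu,N}$ is meromorphic for $\Re(s) > \nu - 2N$. Since $\alpha_0 = \beta_0 = 1$, induction on $N$ and Proposition~\ref{U-continuation} continue $\calE_0$ and $\calE_1$ to $\mathbb{C}$. By \eqref{normalization}, the first assertion follows.

	We now take $N=1$. The remainder $R_{\nu,1}$ is holomorphic for $\Re(s) > \nu - 3/2$. By \eqref{special}, each of its terms vanishes at $s=0$, so that
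	\begin{align}\label{R-zero}
		R_{0,1}(z,0) = R_{1,1}(z,0) = 0.
	\end{align}
	By (R2) and Proposition~\ref{U-continuation}, the only possible poles of $\calE_0$ in the stated region are simple ones at $s = s_0 - 1$, with residue
	\[
		\frac{2i \kappa(s_0)}{s_0(2s_0-1)} \, \partial_z \sum_u \overline{\calI_\gamma(u)} \, u(z).
	\]
	For $s_0 = 1$, the sum is constant and the residue vanishes. A non-zero eigenfunction with a non-zero eigenvalue is never annihilated by $\partial_z$. This proves the assertion on poles.

	Finally, we write
	\begin{align}\label{def-h}
		U_0(z,s+1) = \frac{2\ell_\gamma}{Vs} + h(z) + O(s).
	\end{align}
	Then $\calE_0(z,0) = 2i \partial_z h$ by \eqref{recursion} and \eqref{R-zero}. The eigenvalue equation gives $\Delta_0 h = -2\ell_\gamma/V$, so $h + (2\ell_\gamma/V) \log y$ is harmonic. It follows that $\calE_0(z,0) + 2\ell_\gamma/(Vy)$ is holomorphic on all of $\bbH$. It has period $1$, so it suffices to find its Fourier expansion for large $y$. There, (R3) and Proposition~\ref{U-continuation} give
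	\[
		h(z) = \mathrm{const} - \frac{2\ell_\gamma}{V} \log y + \sum_{m \neq 0} \frac{\calI_\gamma(G_{-m}(\cdot,1))}{2\pi |m|} e^{-2\pi |m| y} e^{2\pi i mx},
	\]
	where we used $K_{1/2}(t) = \sqrt{\pi/2t}\, e^{-t}$. Applying $2i\partial_z$ yields \eqref{limit}.
\end{proof}

\subsection{Oriented case}

In this subsection, $\Gamma = \SL_2(\Z)$. We write $(F|_2 \sigma)(z) := (cz+d)^{-2} F(\sigma z)$ for $\sigma = \smat{a & b \\ c & d}$. We quote two facts from~\cite[Section 2]{Mat26}. First, for all $\sigma \in \Gamma$,
\begin{align}\label{degree-zero}
	\sum_{Q \in \calO(\sigma)} \sgn(Q) = 0,
\end{align}
because the sum defines a homomorphism $\Gamma \to \Z$. Second, $F_\gamma^+$ is the unique function holomorphic on $\bbH$ and at $i\infty$ such that
\begin{align}\label{F-plus-gap}
	F_\gamma^+|_2 \sigma - F_\gamma^+ = 2 \sum_{Q \in \calO(\sigma)} \frac{\sgn(Q)}{z - w_Q^+} \qquad (\sigma \in \Gamma).
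\end{align}
We put $\xi_Q(z) := (z - w_Q^+)^{-1} - (z - \bar{z})^{-1}$. By \eqref{identities}, we have $\xi_Q|_2 \sigma = \xi_{Q \circ \sigma}$. By \eqref{degree-zero}, the right-hand side of \eqref{F-plus-gap} equals $2\sum_{Q \in \calO(\sigma)} \sgn(Q) \xi_Q$.

\begin{thm}[Theorem~\ref{main2}]\label{oriented}
	For $\Gamma = \SL_2(\Z)$, the function $E_\gamma^+(z,s)$ is holomorphic at $s=0$, and $E_\gamma^+(z,0) = \ell_\gamma E_2^*(z) - F_\gamma^+(z)$.
\end{thm}

\begin{proof}
	Suppose that $U_1(z,s) = s^n f(z) + O(s^{n+1})$ at $s=0$ for some $n \in \Z$. Then $f$ is harmonic, since $\Delta_0 U_1 = s(1-s)U_1$. By (R3), its Fourier modes are multiples of $y$ and of $e^{-2\pi|m|y} e^{2\pi i mx}$ with $m \neq 0$. Hence $\partial_z f$ and $\partial_z \bar{f}$ are holomorphic on $\bbH$ and at $i\infty$.

	By \eqref{degree-zero} and $k_0 = 1$, the right-hand side of \eqref{U-gap} for $\nu = 1$ is $O(s)$. If $n \leq 0$, then $f$ is therefore $\Gamma$-invariant. In that case $\partial_z f$ and $\partial_z \bar{f}$ are holomorphic modular forms of weight $2$, and so they vanish. Then $f$ is constant, and the shape of its Fourier modes forces $f=0$. It follows that we may take $n=1$.

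	By \eqref{recursion} and \eqref{R-zero}, the function $\calE_1$ is now holomorphic at $s=0$, and its value $2i\partial_z f$ is holomorphic on $\bbH$ and at $i\infty$. By \eqref{limit} and \eqref{normalization}, the function $\ell_\gamma E_2^*(z) - E_\gamma^+(z,0)$ is also holomorphic on $\bbH$ and at $i\infty$. Reindexing the series gives
	\[
		E_\gamma^+(\cdot,s)|_2 \sigma - E_\gamma^+(\cdot,s) = -2 D_\gamma^{-s/2} \sum_{Q \in \calO(\sigma)} \frac{\sgn(Q) \xi_Q}{\cosh^s r_Q}
	\]
	for $\Re(s) > 1$, and hence for $s=0$. Thus $\ell_\gamma E_2^*(z) - E_\gamma^+(z,0)$ satisfies \eqref{F-plus-gap}, and it equals $F_\gamma^+(z)$ by uniqueness.
\end{proof}

\subsection{Hyperbolic Rademacher symbol}

We return to a general $\Gamma$. For a hyperbolic $\sigma \in \Gamma$, let $w_\sigma^+$ be its attracting fixed point. Let $\Int(\gamma,\sigma)$ be the number of $\langle \sigma \rangle$-orbits of forms $Q \in \calO$ such that $S_Q$ crosses $S_\sigma$ transversally.

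\begin{cor}\label{Rademacher}
	For every hyperbolic $\sigma \in \Gamma$ and $z_0 \in \bbH$, we have
	\begin{align*}
		&-\frac{\sqrt{D_\gamma}}{\pi} \lim_{n \to \infty} \Im \int_{\sigma^n z_0}^{\sigma^{n+1} z_0} E_\gamma(z,0) dz\\
		&\qquad = -\#\calO(\sigma) + 2\, \#\{Q \in \calO(\sigma) \mid w_\sigma^+ \text{ lies between the roots of } Q\} = -\Int(\gamma,\sigma).
	\end{align*}
\end{cor}

For $\SL_2(\Z)$, these three quantities equal $\Psi_\gamma(\sigma)$, and we recover formulas of~\cite{DIT17, Mat24}.

\begin{proof}
	The function $h$ in \eqref{def-h} is real, so $\Im(\calE_0(z,0) dz) = dh$. Since $k_1' = -1/\cosh r$, formula \eqref{U-gap} gives, for any path,
	\[
		\Im \int_{z}^{\sigma z} \calE_0(\tau,0) d\tau = 2 \sum_{Q \in \calO(\sigma)} \arctan \sinh \rho_Q(z).
	\]
	By discreteness, a geodesic $S_Q \neq S_\sigma$ has no endpoint in common with $S_\sigma$. Moreover, $S_\sigma$ does not separate $i\infty$ from $\sigma^{-1} i\infty$. Thus, as $z \to w_\sigma^+$, each $\rho_Q(z)$ in the sum tends to $-\infty$ if $w_\sigma^+$ lies between the roots of $Q$, and to $+\infty$ otherwise. This is the first equality.

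	For $S_Q \neq S_\sigma$, put $\iota(Q) := 1$ if $S_Q$ separates $i\infty$ from $w_\sigma^+$, and $\iota(Q) := 0$ otherwise. The middle expression equals $\sum_Q (\iota(Q) - \iota(Q \circ \sigma^{-1}))$. On each $\langle \sigma \rangle$-orbit, this sum telescopes to $\lim_{n \to \infty} (\iota(Q \circ \sigma^n) - \iota(Q \circ \sigma^{-n}))$. Now $\iota(Q \circ \sigma^n) = 1$ means that $S_Q$ separates $\sigma^n i\infty$ from $w_\sigma^+$. The limit is therefore $-1$ if $S_Q$ crosses $S_\sigma$, and $0$ otherwise.
\end{proof}


\section{Fourier coefficients in mean square}\label{s3}

\subsection{An automorphic function}\label{s3-1}

Let $\calM := \Gamma \backslash \SL_2(\R)$, with its invariant probability measure, and let $\langle \cdot, \cdot \rangle$ and $\|\cdot\|$ refer to $L^2(\calM)$. We put
\[
	n(x) := \smat{1 & x \\ 0 & 1}, \quad a(y) := \smat{y^{1/2} & 0 \\ 0 & y^{-1/2}}, \quad v(t) := \smat{1 & 0 \\ t & 1}, \quad g_z := n(x) a(y).
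\]
Derivatives on $\calM$ and $\calX$ are taken along right translations, with respect to a fixed basis of the Lie algebra. In particular, $\calD_a$ and $\calD_v$ denote the derivatives along $a(e^t)$ and $v(t)$. We write $\|f\|_{C^N}$ for the supremum of all derivatives of order at most $N$. A function $u$ on $\Gamma \backslash \bbH$ is regarded as the function $u(gi)$ on $\calM$.

For a function $\psi$ on $\calX$, we put
\[
	\calP \psi(g) := \sum_{Q \in \calO} \psi(Q \circ g).
\]
Choose $M \in \SL_2(\R)$ with $Q_0 \circ M = Q_* := [0,1,0]$. The stabilizer of $Q_*$ is $\{\pm a(y)\}$, and unfolding gives
\begin{align}\label{unfolding}
	\int_\calM \calP\psi \cdot f = \int_{\{\pm a(y)\} \backslash \SL_2(\R)} \psi(Q_* \circ g) \int_0^{\ell_\gamma} f(M a(e^t) g) \, dt \, dg
\end{align}
for a suitable invariant measure on this quotient, which we identify with $\calX$.

Fix a smooth odd function $\chi$ with $\chi(t) = \sgn(t)$ for $|t| \geq 1$. We put
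\[
	e_Q(z) := \sgn(Q) - \chi(\sinh r_Q(z)), \qquad H(z) := \calE_0(z,0) - \sum_{Q \in \calO} \frac{e_Q(z)}{Q(z)}.
\]
By Lemma~\ref{geometry}, the sum is locally finite and vanishes for large $y$.

\begin{lem}\label{smooth-part}
	The function $\calH(g) := (H|_2 g)(i)$ is smooth on $\calM$, and it is bounded together with each of its derivatives.
\end{lem}

\begin{proof}
	The function $H$ is smooth, and
	\[
		H(z) = \lim_{s \to 0^+} \sum_{Q \in \calO} \frac{\chi(\sinh r_Q)}{Q(z) \cosh^s r_Q}.
	\]
	This shows that $H$ is modular of weight $2$, and that its construction commutes with conjugation of the pair $(\Gamma, \gamma)$. Hence it suffices to check boundedness near the cusp $i\infty$. There $yH(z) = -2\ell_\gamma/V - 2y \sum c_\gamma(m) q^m$ by \eqref{limit}. This stays bounded under repeated application of $y\partial_x$ and $y\partial_y$, as required.
\end{proof}

For $Q = [A,B,C] \in \calX$, we define
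\[
	\phi(Q) := \frac{e_Q(i)}{Q(i)} = \frac{\sgn(A) - \chi(A+C)}{C - A + iB}
\]
if $A \neq 0$, and $\phi(Q) := 0$ if $A = 0$. This function is \emph{even}, that is, $\phi(-Q) = \phi(Q)$. It jumps along $A=0$, and its support is not compact. The next lemma deals with both difficulties.

\begin{lem}\label{dyadic}
	There are even functions $\phi_{j,k} \in C_c^\infty(\calX)$, for $j, k \geq 0$, such that
	\[
		\phi(Q) = \sum_{j,k \geq 0} 2^{-j} \phi_{j,k}(Q \circ a(2^j)),
	\]
	and such that $f_{j,k} := \calP \phi_{j,k}$ has the following properties, uniformly in $j$ and $k$.
	\begin{enumerate}
		\item We have $\sum_k \calP|\phi_{j,k}| \ll 1$ and $\|f_{j,k}\|_{C^N} \ll_N 2^{Nk}$.
		\item The mean $\mu_{j,k}$ of $f_{j,k}$ is $O(2^{-k})$, and $\|\calD_v^\beta \calD_a^\alpha f_{j,k}\| \ll 2^{(\beta - 1/2)k}$ for $\alpha, \beta \in \{0,1\}$.
		\item If $k \geq 1$ and $2^k y > 4y_0$, then $f_{j,k}(g_z) = 0$.
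	\end{enumerate}
\end{lem}

\begin{proof}
	If $\phi(Q) \neq 0$, then $|A+C| \leq 1$ or $AC \leq -A^2$. Since $(A-C)^2 + B^2 = 1 + (A+C)^2$, in both cases we have $|A| \leq 2$, $B^2 \leq 2$, and $|AC| \leq 1/4$.

	Take a smooth even function $\eta_0$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\eta(t) := \eta_0(t) - \eta_0(2t)$, so that $1 = \eta_0(C) + \sum_{j \geq 1} \eta(2^{-j}C)$. Since $Q \circ a(2^j) = [2^j A, B, 2^{-j} C]$, we get $\phi(Q) = \sum_j 2^{-j} \phi_j(Q \circ a(2^j))$. Here $\phi_0 := \eta_0(C) \phi$, and for $j \geq 1$ and $A \neq 0$,
	\[
		\phi_j(Q) := \eta(C) \frac{\sgn(A) - \chi(2^{-j}A + 2^j C)}{C - 4^{-j} A + i 2^{-j} B}.
	\]
	For $j \geq 1$, the support of $\phi_j$ lies in the region $1/2 \leq |C| \leq 2$, $|A| \leq 1/2$. For $j \geq 2$, the value of $\chi$ in this region is $\sgn(C)$, and the denominator is bounded away from $0$. Thus all $\phi_j$ are supported in one compact set $\Omega$, and their derivatives of each order are bounded on $\{A \neq 0\}$ uniformly in $j$. We put
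	\[
		\phi_{j,0} := (1 - \eta_0(2A)) \phi_j, \qquad \phi_{j,k} := \eta(2^k A) \phi_j \quad (k \geq 1).
	\]

	The sum of the outer coefficients of $Q \circ g$ is $\sinh r_Q(gi)$. By Lemma~\ref{geometry}\,(2), the number of $Q \in \calO$ with $Q \circ g \in \Omega$ is therefore bounded uniformly in $g$. This gives (1). With the Cauchy--Schwarz inequality and \eqref{unfolding}, it also gives $\|\calP\psi\|^2 \ll \int_\calX |\psi|^2$ for $\psi$ supported in $\Omega$.

	The support of $\phi_{j,k}$ has measure $O(2^{-k})$, because $(A,C)$ are local coordinates on $\calX$ near $A=0$. Moreover, $\calD_a = A\partial_A - C\partial_C$ and $\calD_v = B\partial_A + 2C\partial_B$ on $\calX$, so that $\calD_v^\beta \calD_a^\alpha \phi_{j,k} \ll 2^{\beta k}$. This proves (2). Finally, for $Q \in \calO$, the first coefficient of $Q \circ g_z$ has absolute value at least $y/(2y_0)$, which gives (3).
\end{proof}

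We can now define the function
\[
	\calF := \calH + \calP\phi + \frac{2\ell_\gamma}{V}
\]
on $\calM$. It is bounded by the two lemmas. Since $\phi(Q \circ g_z) = y e_Q(z)/Q(z)$ for $Q \in \calO$, the limit formula \eqref{limit} gives
\begin{align}\label{F-restriction}
	\calF(g_z) = y \calE_0(z,0) + \frac{2\ell_\gamma}{V} = -2y \sum_{m=1}^\infty c_\gamma(m) q^m.
\end{align}

\begin{lem}\label{average}
	The function $\calF$ has mean zero, and $\|\calF\| > 0$. If $u$ is a Maass cusp form with $\calI_\gamma(u) \neq 0$, then $\langle \calF, u \rangle \neq 0$.
\end{lem}

\begin{proof}
	On an $\SO(2)$-orbit in $\calX$, the quantity $A + C = \sinh r$ is constant, and $Q(i) = e^{i\alpha} \cosh r$ with $\alpha \in (-\pi,\pi]$ uniformly distributed. Since $2A = \sinh r - \cos\alpha \cosh r$, we have $A < 0$ exactly when $|\alpha| < \alpha_0$, where $\cos \alpha_0 = \tanh r$. The average of $\phi$ over the orbit is therefore
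	\[
		-\frac{1}{\pi \cosh r} \int_{-\alpha_0}^{\alpha_0} e^{-i\alpha} d\alpha = -\frac{2}{\pi \cosh^2 r}.
	\]
	Put $Z_a := \sum_{Q \in \calO} \cosh^{-a} r_Q$ for $a \geq 2$. The $\SO(2)$-average of $\calH$ is zero, so that of $\calF$ is $2\ell_\gamma/V - (2/\pi) Z_2$. By unfolding, the mean of $Z_2$ is $\pi \ell_\gamma/V$. By Lemma~\ref{geometry}\,(2), $Z_2$ tends to $0$ at the cusps. The first two assertions follow.

	Let $\Delta_0 u = \lambda u$. By \eqref{Delta-cosh}, we have $(\lambda + a(a-1)) \langle Z_a, u \rangle = a^2 \langle Z_{a+2}, u \rangle$. If $\langle \calF, u \rangle = 0$, then $\langle Z_a, u \rangle = 0$ for $a=2$, and hence for all even $a$. On the other hand, unfolding shows that $V\sqrt{a/2\pi}\, \langle Z_a, u \rangle \to \overline{\calI_\gamma(u)}$ as $a \to \infty$.
\end{proof}

As $\calF$ and $\calH$ have mean zero, we have, both pointwise and in $L^2$,
\[
	\calF = \calH + \sum_{j,k \geq 0} \calF_{j,k}, \qquad \calF_{j,k}(g) := 2^{-j} \big( f_{j,k}(g a(2^j)) - \mu_{j,k} \big).
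\]
We put $\calF_K := \calH + \sum_{j,k \leq K} \calF_{j,k}$. Translation by $a(2^j)$ multiplies the $C^N$-norm by $O(2^{Nj})$, so Lemma~\ref{dyadic} gives
\begin{align}\label{truncation}
	\|\calF - \calF_K\| \ll 2^{-K/2}, \qquad \|\calF_K\|_{C^N} \ll_N 4^{NK}.
\end{align}

\subsection{Closed horocycles}

For a function $f$ on $\calM$, we put $\|f\|_y^2 := \int_0^1 |f(g_z)|^2 dx$. The following Sobolev inequality is adapted to functions that vary rapidly only in the direction of $v(t)$.

\begin{lem}\label{trace}
	For smooth $f$ on $\calM$, $y > 0$, and $L \geq 1$, we have
	\[
		\|f\|_y^2 \ll (1 + yL) \sum_{\alpha, \beta \in \{0,1\}} L^{-2\beta} \|\calD_v^\beta \calD_a^\alpha f\|^2.
	\]
\end{lem}

\begin{proof}
	Consider the box of elements $g = g_z v(t) a(e^w)$ with $x \in [0,1)$, $t \in [0,1/L]$, and $w \in [0,1]$. In these coordinates, $\partial_w = \calD_a$ and $\partial_t = e^w \calD_v$, and the Haar measure is a constant multiple of $y^{-1} dx\,dt\,dw$. The one-dimensional Sobolev inequality in $w$ and in $t$ gives
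	\[
		\|f\|_y^2 \ll yL \sum_{\alpha,\beta} L^{-2\beta} \int_{\mathrm{box}} |\calD_v^\beta \calD_a^\alpha f(g)|^2 dg.
	\]
	It remains to show that the box covers each point of $\calM$ at most $1 + e/(yL)$ times.

	The bottom row $(c,d)$ of $g$ satisfies $0 < d \leq y^{-1/2}$ and $c/d = e^w t \in [0, e/L]$. Let $g_1 \neq g_2$ be elements of the box with $g_1 g_2^{-1} \in \Gamma$. Then $g_1 g_2^{-1} \notin \Gamma_\infty$, so its lower left entry $d_1 d_2 (c_1/d_1 - c_2/d_2)$ has absolute value at least $1$. Thus the ratios $c_1/d_1$ and $c_2/d_2$ differ by at least $y$, and the claim follows.
\end{proof}

Let $0 < y \leq 1$. We apply the lemma to $f_{j,k} - \mu_{j,k}$ at height $2^j y$, with $L = 2^k$. By Lemma~\ref{dyadic}\,(2),
\begin{align}\label{piece}
	\|\calF_{j,k}\|_y \ll 2^{-j-k/2} + 2^{-j/2} y^{1/2}.
\end{align}
By Lemma~\ref{dyadic}\,(3), the second term can be omitted when $2^k > 4y_0/y$. Summing over $\max(j,k) > K$, we get
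\begin{align}\label{tail}
	\|\calF - \calF_K\|_y \ll 2^{-K/2} + y^{1/2} \log(2/y).
\end{align}

We also need the equidistribution of long closed horocycles, due to Sarnak~\cite{Sar81}, in the following form (see~\cite[Theorem 1]{Str13}). There is $\delta_0 > 0$, depending only on $\Gamma$, such that
\begin{align}\label{equidistribution}
	\int_0^1 f(g_z) dx = \int_\calM f + O(y^{\delta_0} \|f\|_{C^4}), \qquad 0 < y \leq 1.
\end{align}

\begin{thm}[Theorem~\ref{main3}]\label{mean-square}
	There is $\delta > 0$, depending only on $\Gamma$, such that
	\[
		\sum_{m \leq X} |c_\gamma(m)|^2 = \Lambda_\gamma X^2 + O(X^{2-\delta}), \qquad \Lambda_\gamma := 2\pi^2 \|\calF\|^2 > 0.
	\]
\end{thm}

\begin{proof}
	Since $g_z n(t) = g_{z+ty}$, formula \eqref{F-restriction} gives
	\[
		J(y,t) := \int_0^1 \calF(g_z n(t)) \overline{\calF(g_z)} dx = 4y^2 \sum_{m=1}^\infty |c_\gamma(m)|^2 e^{-4\pi my} e^{2\pi i mty}.
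	\]
	We replace $\calF$ by $\calF_K$, with an error bounded by \eqref{tail}. The new integrand has $C^4$-norm $O(4^{4K}(1+|t|)^8)$. We apply \eqref{equidistribution}, and return to $\calF$ by \eqref{truncation}. Taking $2^K$ to be about a small power of $1/y$, we find $\delta_1 > 0$ such that
	\begin{align}\label{J-asymptotic}
		J(y,t) = \langle \calF(\cdot \, n(t)), \calF \rangle + O(y^{\delta_1} (1+|t|)^8).
	\end{align}
	The case $t=0$ and Karamata's Tauberian theorem give $\sum_{m \leq X} |c_\gamma(m)|^2 \sim \Lambda_\gamma X^2$.

	Now let $W$ be smooth and supported in $[-2,2]$. We integrate \eqref{J-asymptotic} against the Fourier transform of $W(w) e^{4\pi w}$. The resulting main term is independent of $y$, so the asymptotic formula just proved identifies it. We obtain
	\[
		y^2 \sum_{m=1}^\infty |c_\gamma(m)|^2 W(my) = 2\Lambda_\gamma \int_0^\infty W(w) w \, dw + O(y^{\delta_1} \|W\|_{C^{10}}).
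	\]
	Take $y = 1/X$, and approximate the indicator function of $[0,1]$ from above and from below, with transitions of width $X^{-\delta_1/11}$. This proves the theorem with $\delta = \delta_1/11$.
\end{proof}


\section{Fourier coefficients for the modular group}\label{s4}

\subsection{Hecke operators}

In this section, $\Gamma = \SL_2(\Z)$. The Hecke operators
\[
	T_n f(g) := \frac{1}{\sqrt{n}} \sum_{ad = n} \sum_{b \bmod d} f \left( \frac{1}{\sqrt{n}} \begin{pmatrix} a & b \\ 0 & d \end{pmatrix} g \right)
\]
are self-adjoint on $L^2(\calM)$ and commute with right translations. For $g = g_z$, the argument of $f$ is $g_{(az+b)/d}$. Hence \eqref{F-restriction} gives
\begin{align}\label{Hecke-F}
	T_n \calF(g_z) = -\frac{2y}{\sqrt{n}} \sum_{m=1}^\infty \Bigg( \sum_{a \mid (m,n)} a \, c_\gamma \left( \frac{mn}{a^2} \right) \Bigg) q^m.
\end{align}

The space $L^2(\calM)$ is the orthogonal sum of the constants, the continuous spectrum, the representations generated by holomorphic cuspidal eigenforms and their conjugates, and the representations $\pi_u$ generated by Hecke--Maass cusp forms $u$. The norm of $T_n$ is at most $d(n)$ on the second part, and also on the third by Deligne~\cite{Del74}. On $\pi_u$, it acts by $\lambda_u(n)$. Looking at powers of $p$, we see that the Satake parameters of $u$ at $p$ have absolute value at most $p^{\theta(u)}$. Thus $|\lambda_u(n)| \leq d(n) n^{\theta(u)}$.

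Let $L_\gamma^2$ be the orthogonal complement of the constants and of all $\pi_u$ with $\calI_\gamma(u) = 0$. It is stable under right translations, and the norm of $T_n$ on it is at most
\[
	B_n := d(n) n^{\theta_\gamma}.
\]

\begin{lem}\label{support}
	The functions $\calH$ and $f_{j,k} - \mu_{j,k}$ belong to $L_\gamma^2$. Hence so do their derivatives, and so do $\calF$ and $\calF_K$.
\end{lem}

\begin{proof}
	Let $\calI_\gamma(u) = 0$, put $S := \smat{0 & -1 \\ 1 & 0}$, and consider the functional
	\[
		\Pi(f) := \int_0^{\ell_\gamma} \big( f(M a(e^t)) + f(M a(e^t) S) \big) dt
	\]
	on the smooth vectors of $\pi_u$. It is invariant under right translation by $a(y)$ and by $S$. Let $u_{2l} \in \pi_u$, for $l \in \Z$, be a non-zero vector of weight $2l$, with $u_0 = u$. Since $S$ acts on $u_{2l}$ by $(-1)^l$, we have $\Pi(u_{2l}) = 0$ for odd $l$. As $\pi_u$ is an irreducible principal series representation, $\calD_a u_{2l}$ is a combination of $u_{2l+2}$ and $u_{2l-2}$ with both coefficients non-zero. Since $\Pi \circ \calD_a = 0$ and $\Pi(u_0) = 2\calI_\gamma(u) = 0$, we get $\Pi(u_{2l}) = 0$ for even $l$ as well. By continuity, $\Pi = 0$.

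	Let $\psi \in C_c^\infty(\calX)$ be even. Since $Q_* \circ S = -Q_*$, we may replace the inner integral in \eqref{unfolding} by $\Pi(f(\cdot \, g))/2$. Hence $\calP\psi$ is orthogonal to $\pi_u$. This applies to $f_{j,k}$.

	The function $\calH$ has weight $2$, so it has mean zero, and we only need to test it against the lift of $\partial_z u$. By Stokes' theorem, this inner product is a multiple of $\langle y^2 \partial_{\bar{z}} H, u \rangle$. By \eqref{limit} and \eqref{identities},
	\[
		y^2 \partial_{\bar{z}} H = \frac{i\ell_\gamma}{V} - \frac{i}{2} \sum_{Q \in \calO} \chi'(\sinh r_Q).
	\]
	The sum is $\calP\psi$ for the even function $\psi = \chi'(A+C) \in C_c^\infty(\calX)$, so the inner product vanishes.
\end{proof}

\subsection{Upper and lower bounds}

Let $0 < y \leq 1$. By Lemma~\ref{support}, the proof of \eqref{piece} applies to $T_n(f_{j,k} - \mu_{j,k})$ and gives
\[
	\|T_n \calF_{j,k}\|_y \ll B_n (2^{-j-k/2} + 2^{-j/2} y^{1/2}).
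\]
The points $(az+b)/d$ have height at least $y/n$. If $2^k > 4y_0 n/y$, then Lemma~\ref{dyadic}\,(3) shows that only the constant contributes, and
\[
	\|T_n \calF_{j,k}\|_y = 2^{-j} \frac{\sigma_1(n)}{\sqrt{n}} |\mu_{j,k}| \ll d(n) n^{1/2} 2^{-j-k} \ll B_n 2^{-j-k/2}.
\]
There are $O(\log(2n/y))$ other values of $k$. Summing over $j$ and $k$, we obtain
\begin{align}\label{Hecke-tail}
	\|T_n(\calF - \calF_K)\|_y \ll B_n \big( 2^{-K/2} + y^{1/2} \log(2n/y) \big).
\end{align}

\begin{thm}[Theorem~\ref{main4}, upper bound]\label{upper}
	We have $c_\gamma(n) \ll d(n) n^{1/2+\theta_\gamma} \log 2n$.
\end{thm}

\begin{proof}
	Take $y=1$ and $K=0$. Lemma~\ref{trace} with $L=1$ gives $\|T_n \calF_0\|_{y} \ll B_n$. By \eqref{Hecke-tail}, it follows that $\|T_n \calF\|_{y} \ll B_n \log 2n$. The term $m=1$ in \eqref{Hecke-F} shows that $2e^{-2\pi} n^{-1/2} |c_\gamma(n)| \leq \|T_n \calF\|_{y}$.
\end{proof}

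\begin{thm}[Theorem~\ref{main4}, lower bound]\label{lower}
	If $c_\gamma(m) = O(m^{1/2+\alpha})$, then $\alpha \geq \theta_\gamma$.
\end{thm}

\begin{proof}
	Theorem~\ref{mean-square} shows that $\alpha \geq 0$, and we may assume that $\alpha \leq 1/2$. By \eqref{Hecke-F}, for $0 < y \leq 1$,
	\begin{align}\label{pointwise}
		T_n \calF(g_z) \ll d(n) n^\alpha y \sum_{m=1}^\infty m^{1/2+\alpha} e^{-2\pi my} \ll d(n) n^\alpha y^{-1}.
	\end{align}

	Let $u$ be a Hecke--Maass cusp form with $\calI_\gamma(u) \neq 0$. By \eqref{truncation} and Lemma~\ref{support}, the derivatives of $T_n \calF_K$ of order at most $6$ have $L^2$-norm $O(B_n 4^{6K})$. The Sobolev inequality on $\calM$ bounds a function pointwise by the $L^2$-norms of its derivatives of order at most $2$, times a power of the height in the cusp. Since $u$ and its derivatives decay exponentially there,
	\[
		\|T_n \calF_K \cdot \bar{u}\|_{C^4} \ll_u B_n 4^{6K}.
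	\]
	We apply \eqref{equidistribution} to this product, and replace $\calF_K$ by $\calF$ on both sides using \eqref{truncation} and \eqref{Hecke-tail}. This gives
	\[
		\int_0^1 T_n \calF(g_z) \overline{u(z)} dx = \lambda_u(n) \langle \calF, u \rangle + O_u \Big( B_n \big( y^{\delta_0} 4^{6K} + 2^{-K/2} + y^{1/2} \log(2n/y) \big) \Big).
	\]
	For a suitable $K$, the error is $O_u(B_n y^{\delta_2} \log 2n)$, where $\delta_2 > 0$ is \emph{independent of $u$}. By Lemma~\ref{average}, we have $\langle \calF, u \rangle \neq 0$. Together with \eqref{pointwise}, this yields
	\[
		\lambda_u(n) \ll_u d(n) \big( n^\alpha y^{-1} + n^{\theta_\gamma} y^{\delta_2} \log 2n \big).
	\]
	Taking $y = n^{-\epsilon}$, we get $\theta(u) \leq \max(\alpha + \epsilon, \theta_\gamma - \delta_2 \epsilon)$. The supremum over $u$ gives the same bound for $\theta_\gamma$, which forces $\theta_\gamma \leq \alpha + \epsilon$. Since $\epsilon > 0$ is arbitrary, the theorem follows.
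\end{proof}

\subsection{Other modular integrals}

The proof of the upper bound also applies in the oriented case. Let $\theta \leq 7/64$ be the supremum of $\theta(u)$ over all Hecke--Maass cusp forms.

\begin{thm}\label{all-integrals}
	Let $F(z) = \sum_{m \geq 0} b(m) q^m$ be holomorphic on $\bbH$, and suppose that $z^{-2} F(-1/z) - F(z)$ is a rational function. Then there is a constant $c$ such that
	\[
		b(m) = c\, \sigma_1(m) + O_F \big( d(m) m^{1/2+\theta} \log 2m \big).
	\]
	For $F = F_\gamma^+$, we have $c = -24 b(0)$.
\end{thm}

\begin{proof}
	By the classification of Choie--Zagier~\cite{CZ93}, in the form stated in~\cite[Section 2]{Mat26}, the function $F$ is a finite linear combination of $1$, $E_2$, and the functions $F_\gamma^+$. We may therefore assume that $F = F_\gamma^+$. Put
	\[
		\varpi(z) := \sum_{Q \in \calO} e_Q(z), \qquad H^+(z) := F(z) - b(0) E_2^*(z) + \sum_{Q \in \calO} e_Q(z) \xi_Q(z).
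	\]
	Both sums are locally finite and vanish for large $y$. By \eqref{degree-zero}, the function $\varpi$ is $\Gamma$-invariant. Under $|_2 \sigma$, the second sum changes by $-2\sum_{Q \in \calO(\sigma)} \sgn(Q) \xi_Q$, so $H^+$ is modular of weight $2$ by \eqref{F-plus-gap}. As in Lemma~\ref{smooth-part}, the function
	\[
		\calH^+(g) := (H^+|_2 g)(i) + \frac{\varpi(gi)}{2i} - \frac{3b(0)}{\pi}
	\]
	is smooth on $\calM$ and is bounded together with each of its derivatives. By construction,
	\[
		y \big( F(z) - b(0) E_2(z) \big) = \calH^+(g_z) - \calP\phi^+(g_z), \qquad \phi^+(Q) := \frac{e_Q(i)}{i - w_Q^+} \quad (A \neq 0).
	\]
	Here the factor
	\[
		\frac{1}{i - w_Q^+} = \frac{2A}{2iA + B - 1} = \frac{1+B}{2C + i(1+B)}
	\]
	is smooth on $\calX$, because the two denominators never vanish together. After the rescaling in the proof of Lemma~\ref{dyadic}, it becomes $(1+B)/(2C + i2^{-j}(1+B))$, whose derivatives are bounded on the relevant support uniformly in $j \geq 1$. Hence that lemma holds for $\phi^+$, apart from evenness.

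	Evenness was used only in Lemma~\ref{support}. We replace $L_\gamma^2$ by the orthogonal complement of the constants, and $\theta_\gamma$ by $\theta$. We then subtract from each piece its mean, which affects only the constant Fourier mode. The proof of Theorem~\ref{upper} now gives the stated bound for $b(m) + 24 b(0) \sigma_1(m)$.
\end{proof}


\appendix

\section{Cycle integrals of Maass forms}\label{sA}

Non-vanishing results of the following kind are usually derived from mean value formulas for periods; compare Tsuzuki~\cite{Tsu09}. We include a short proof, based on the idea of Lindenstrauss--Venkatesh~\cite{LV07} of cancelling the Eisenstein series by a Hecke operator and a wave operator.

\begin{prop}\label{non-vanishing}
	For $\Gamma = \SL_2(\Z)$ and every $\gamma$, infinitely many normalized Hecke--Maass cusp forms $u$ satisfy $\calI_\gamma(u) \neq 0$.
\end{prop}

\begin{proof}
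	For $R > 0$, consider the point-pair invariant that equals $(\cosh R - \cosh d)^{-1/2}$ at distance $d < R$, and $0$ otherwise. Its Selberg transform is $2\sqrt{2}\pi \sin(Rt)/t$ (see~\cite[Section 1.8]{Iwa02}). Integrating it along all $S_Q$, we obtain
	\[
		w_R(z) := \sum_{Q \in \calO} b_R(r_Q(z)), \qquad b_R(r) := \int_{\cosh r \cosh l < \cosh R} \frac{dl}{\sqrt{\cosh R - \cosh r \cosh l}}.
	\]
	The function $b_R$ is continuous for $|r| < R$, vanishes for $|r| > R$, and tends to $\pi\sqrt{2/\cosh R} \neq 0$ as $|r| \to R^-$. Thus $w_R$ is bounded and compactly supported on $\Gamma \backslash \bbH$.

	Take $R = \log 2$, and put $w := T_2 w_R - w_{2R}$. If $f$ is $\Gamma$-invariant with $\Delta_0 f = (1/4+t^2) f$ and $T_2 f = \lambda f$, then
	\[
		(w,f) = 2\sqrt{2}\pi \frac{\sin Rt}{t} \big( \lambda - 2\cos Rt \big) \calI_\gamma(f).
	\]
	For constants and Eisenstein series, $\lambda = 2^{it} + 2^{-it}$, so this vanishes. If the proposition were false, then $w$ would agree almost everywhere with a finite sum of cusp forms, and hence with a continuous function.

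	However, the terms of $w_{2R}$ with $Q = \pm Q_0$ together have a non-zero jump across the circular arc $r_{Q_0} = 2R$. All other terms of $w$ are continuous off a locally finite family of arcs. Each of these lies at distance $R$ from a geodesic, or at distance $2R$ from a geodesic other than $S_\gamma$. It is therefore different from the first arc, and meets it in finitely many points. Hence $w$ has a non-zero jump along a piece of the first arc, which is a contradiction.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AD20} N.~Andersen and W.~Duke, \emph{Modular invariants for real quadratic fields and Kloosterman sums}, Algebra Number Theory \textbf{14} (2020), 1537--1575.

\bibitem{CZ93} Y.~Choie and D.~Zagier, \emph{Rational period functions for $\mathrm{PSL}(2,\Z)$}, Contemp. Math. \textbf{143} (1993), 89--108.

\bibitem{CN24} P.~Constantinescu and A.~C.~Nordentoft, \emph{Non-vanishing of geodesic periods of automorphic forms}, arXiv:2404.12982.

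\bibitem{Del74} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'{E}tudes Sci. \textbf{43} (1974), 273--307.

\bibitem{DIT11} W.~Duke, \"{O}.~Imamo\={g}lu, and \'{A}.~T\'{o}th, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. (2) \textbf{173} (2011), 947--981.

\bibitem{DIT17} W.~Duke, \"{O}.~Imamo\={g}lu, and \'{A}.~T\'{o}th, \emph{Modular cocycles and linking numbers}, Duke Math. J. \textbf{166} (2017), 1179--1210.

\bibitem{Fay77} J.~D.~Fay, \emph{Fourier coefficients of the resolvent for a Fuchsian group}, J. Reine Angew. Math. \textbf{293/294} (1977), 143--203.

\bibitem{Ghy07} \'{E}.~Ghys, \emph{Knots and dynamics}, International Congress of Mathematicians, Vol.~I, Eur. Math. Soc., 2007, 247--277.

\bibitem{Iwa02} H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad. Stud. Math. \textbf{53}, Amer. Math. Soc., 2002.

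\bibitem{JKvP10} J.~Jorgenson, J.~Kramer, and A.-M.~von Pippich, \emph{On the spectral expansion of hyperbolic Eisenstein series}, Math. Ann. \textbf{346} (2010), 931--947.

\bibitem{KS03} H.~Kim and P.~Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H.~Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{KM79} S.~Kudla and J.~Millson, \emph{Harmonic differentials and closed geodesics on a Riemann surface}, Invent. Math. \textbf{54} (1979), 193--211.

\bibitem{LV07} E.~Lindenstrauss and A.~Venkatesh, \emph{Existence and Weyl's law for spherical cusp forms}, Geom. Funct. Anal. \textbf{17} (2007), 220--251.

\bibitem{MW23} J.~Marklof and M.~Welsh, \emph{Fine-scale distribution of roots of quadratic congruences}, Duke Math. J. \textbf{172} (2023), 2303--2364.

\bibitem{Mat24} T.~Matsusaka, \emph{A hyperbolic analogue of the Rademacher symbol}, Math. Ann. \textbf{388} (2024), 2843--2886; arXiv:2003.12354.

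\bibitem{Mat26} T.~Matsusaka, \emph{Modular integrals for individual modular knots}, arXiv:2609.27574.

\bibitem{Mon22} A.~Mono, \emph{Eisenstein series of even weight $k \geq 2$ and integral binary quadratic forms}, arXiv:2010.10974.

\bibitem{Mon21} A.~Mono, \emph{Locally harmonic Maa{\ss} forms of positive even weight}, arXiv:2104.03127.

\bibitem{Nie73} D.~Niebur, \emph{A class of nonanalytic automorphic functions}, Nagoya Math. J. \textbf{52} (1973), 133--145.

\bibitem{Par93} L.~A.~Parson, \emph{Modular integrals and indefinite binary quadratic forms}, Contemp. Math. \textbf{143} (1993), 513--523.

\bibitem{Sar81} P.~Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981), 719--739.

\bibitem{Str13} A.~Str\"{o}mbergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. \textbf{7} (2013), 291--328.

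\bibitem{Tsu09} M.~Tsuzuki, \emph{Spectral square means for period integrals of wave functions on real hyperbolic spaces}, J. Number Theory \textbf{129} (2009), 2387--2438.

\bibitem{Ven10} A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
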